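\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Rosser's rule and mixed moments]{Rosser's rule and mixed moments of the argument of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosser's rule is the empirical statement that a Gram block made of $\ell$ Gram intervals contains exactly $\ell$ zeros of the Riemann zeta function. It has long been known to fail infinitely often. Assuming the Riemann Hypothesis, we prove that it also holds infinitely often, and indeed for at least $1/140$ of all Gram blocks. The proof rests on bounds for mixed moments of $S(t)$, the Riemann--Siegel phase and the argument of a short Euler product.
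\end{abstract}

\maketitle

\section{Introduction}

Numerical verifications of the Riemann Hypothesis (RH) have made heavy use of two regularities in the position of the zeros relative to the Gram points, called Gram's law and Rosser's rule \cite{gram,rys,brent,lrw}. Lehman \cite{lehman} proved that Rosser's rule has infinitely many exceptions, and Trudgian \cite{trudgian} that the exceptions form a positive proportion. Whether the rule is \emph{true} infinitely often has remained open, to our knowledge even on RH. We settle this on RH in Theorem \ref{thm:1}, which gives an explicit positive proportion. In Section \ref{sect:thm1} we deduce it from a counting lemma and from the moment estimates of Theorem \ref{thm:2}, and these estimates are established in Section \ref{sect:thm2}. Sections \ref{sect:count}, \ref{sect:poly} and \ref{sect:twist} contain the proofs of the lemmas. In Section \ref{sect:comparison} we compare the estimates with their expected values and with an extremal pattern of zeros.

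Let $N(t)$ count, with multiplicity, the zeros of $\zeta(s)$ with ordinate $0<\gamma\le t$. When $t$ is not an ordinate,
\begin{equation}\label{eq:NS}
N(t)=\frac{\theta(t)}{\pi}+1+S(t),\qquad S(t)=\frac1\pi\Im\log\zeta(\tfrac12+it),
\end{equation}
where $\theta$ is the Riemann--Siegel theta function. Thus $\theta'(t)=\frac12\log(t/2\pi)+O(t^{-2})$, and if $\zeta(s)=\chi(s)\zeta(1-s)$ then $e^{2i\theta(t)}=\chi(\frac12-it)$.

For $n\ge0$ the Gram point $g_n$ is the solution $t>7$ of $\theta(t)=n\pi$. It is \emph{good} if the real number $\zeta(\frac12+ig_n)$ is positive, and \emph{bad} otherwise. Equivalently, $g_n$ is good if it is not an ordinate and the integer $S(g_n)$ is even. A \emph{Gram block} is an interval $(g_m,g_n]$ between consecutive good Gram points. It \emph{obeys Rosser's rule} if it contains exactly $n-m$ ordinates of zeros on the critical line, counted with multiplicity. On RH this is the condition
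\begin{equation}\label{eq:rosser}
S(g_m)=S(g_n).
\end{equation}
Computational papers often ask only for at least $n-m$ zeros. We use the stricter form throughout.

We recall what is known. Titchmarsh showed that infinitely many Gram intervals $(g_n,g_{n+1}]$ contain an odd number of zeros \cite{tit34}, and that Gram's law, which asks for exactly one zero in each, fails infinitely often \cite{tit35}. Positive proportion versions of both statements were announced by Selberg \cite{sel47}, and Korolev \cite{korolev} has studied the distribution of $S(g_n)$ in detail. Rosser's rule comes from the computations of Rosser, Yohe and Schoenfeld \cite{rys}. It first fails in the block beginning at $g_{13999525}$, see \cite{brent}. Trudgian \cite{trudgian} surveys the subject and proves the results on failure for both rules. Random matrix predictions for the number of zeros in a Gram interval are due to Fujii \cite{fujii} and to Hanga and Hughes \cite{hh}.

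The results on failure come from showing that $S(t)$ fluctuates. The difficulty in the other direction is parity. If $S(g_n)$ were odd for nearly all $n$, and visited even values only in passing, the zeros could be very evenly spaced while \eqref{eq:rosser} never held.

We shall prove two theorems. The first excludes this behaviour.

\begin{theorem}\label{thm:1}
Assume RH. For all sufficiently large $T$, at least $N(T)/140$ of the Gram blocks contained in $(0,T]$ obey Rosser's rule.
\end{theorem}

There are at most $(1+o(1))N(T)$ Gram blocks in $(0,T]$, so the order of magnitude is best possible. We do not know how to remove the assumption of RH.

The second theorem supplies the analytic input. Throughout the paper $L=\log T$, $\alpha=1/280$, and
\begin{equation}\label{eq:Y}
Y(t)=-\frac1\pi\sum_{p\le T^\alpha}\frac{\sin(t\log p)}{\sqrt p},\qquad \dot Y(t)=\frac{2\pi}{L}\,Y'(t).
\end{equation}
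We fix a nonzero smooth function $\Phi$ with compact support in $(1,2)$ and $0\le\Phi\le1$, and write
\[
\av{F}=\Big(T\int\Phi\Big)^{-1}\int F(t)\,\Phi(t/T)\,dt .
\]

\begin{theorem}\label{thm:2}
Assume RH. Fix a real trigonometric polynomial $w(y)=\sum_{|j|\le2}c_je^{\pi ijy}$ with all $|c_j|\le1$, and a continuous function $\kappa$ of period $1$ with $|\kappa|\le2$. For large $T$,
\begin{equation}\label{eq:a}
\big|\av{w(Y)F}-c_0\,\mu_F\big|\le0.001
\end{equation}
when $F$ is $S-Y$, $(\dot Y/\alpha)^2$ or $\kappa(\theta/\pi)$, with $\mu_F=0$, $1$ or $\int_0^1\kappa$ respectively. If moreover $w\ge0$ and $c_0=1$, then for large $T$
\begin{align}
\av{w(Y)(S-Y)^2}&\le0.46,\label{eq:b}\\
\big|\av{w(Y)(S-Y)\sin2\theta}\big|&\le0.0015.\label{eq:c}
\end{align}
\end{theorem}

The weight $w(Y)$ lets us concentrate on those $t$ for which $Y(t)$ is near an even integer $k$. If Rosser's rule fails there, then $S(g_n)$ must either avoid $k$ or move away from it by at least $2$ between visits. Consequently either $S-k$ is large in mean square, or the zeros crowd against the Gram points, which makes $S$ correlate with $\sin2\theta$. The estimates \eqref{eq:b} and \eqref{eq:c} rule out these two possibilities.

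We use three results from the literature. We write $e(x)=e^{2\pi ix}$ and $\widehat G(\xi)=\int G(u)e(-\xi u)\,du$. The first concerns a band-limited approximation to the sign function.

\begin{theorem}[{Vaaler \cite[Theorem 6]{vaaler}}]\label{thm:vaaler}
Let
\[
H(z)=\Big(\frac{\sin\pi z}{\pi}\Big)^2\Big(\frac2z+\sum_{m\ne0}\frac{\operatorname{sgn}m}{(z-m)^2}\Big),\qquad J=\tfrac12H'.
\]
Then $J$ is entire of exponential type $2\pi$, and $J(u)\ll(1+|u|)^{-3}$ for real $u$. The function $\widehat J$ is even and vanishes outside $[-1,1]$. On $[0,1]$ it decreases from $1$ to $0$ and is given by $\widehat J(\xi)=\pi\xi(1-\xi)\cot\pi\xi+\xi$.
\end{theorem}

The second is a stationary phase formula.

\begin{theorem}[Gonek \cite{gonek}, see also \cite{cgg}]\label{thm:gonek}
Uniformly for $1\le c\le2$, $y>0$ and $T<T'\le2T$,
\begin{multline*}
\frac1{2\pi}\int_T^{T'}\chi(1-c-it)\,y^{-c-it}\,dt=e(-y)\,\mathbf 1_{T<2\pi y\le T'}\\
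+O\bigg(y^{-c}T^{c-1/2}\Big(1+\frac{T}{|T-2\pi y|+\sqrt T}+\frac{T}{|T'-2\pi y|+\sqrt T}\Big)\bigg).
\end{multline*}
\end{theorem}

The third is the mean value estimate behind the Bombieri--Vinogradov theorem.

\begin{theorem}[{Vaughan, see \cite[Chapter 28]{dav}}]\label{thm:vaughan}
For $X\ge2$ and $Q\ge1$, with $\eta$ running over primitive Dirichlet characters,
\[
\sum_{d\le Q}\frac d{\phi(d)}\sum_{\eta\bmod d}\max_{y\le X}\Big|\sum_{l\le y}\Lambda(l)\eta(l)\Big|\ll\big(X+X^{5/6}Q+X^{1/2}Q^2\big)(\log QX)^4 .
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:1}}\label{sect:thm1}

We use $x=\theta(t)/\pi$ as a coordinate, so that the Gram points are the integers. Put
\[
b=\frac{2\pi}7,\qquad \psi(x)=\tfrac12-\{x\},\qquad V(x)=\tfrac14+\psi(x)^2+2b\,\psi(x)\sin2\pi x .
\]
The function $V$ is continuous, has period $1$ and satisfies $|V|\le2$. Its mean is $\frac13+\frac b\pi=\frac{13}{21}$. For an even integer $k$ define
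\begin{equation}\label{eq:fk}
f_k=(S-k)^2+2b\,(S-k)\sin2\pi x-V(x).
\end{equation}
The following lemma, proved in Section \ref{sect:count}, says that $f_k$ can be negative on average only where Rosser's rule holds.

\begin{lemma}\label{lem:count}
Let $k$ be even, and let $v\ge0$ be a $C^1$ function of $t$ with compact support in $(g_0,\infty)$. Then
\[
\sum v(g_m)\ \ge\ -\int v\,f_k\,dx-2\int|v'(t)|\,dt ,
\]
where the sum is over the Gram blocks $(g_m,g_n]\subset\operatorname{supp}v$ with $S(g_m)=S(g_n)=k$.
\end{lemma}

We now choose the weights. Let
\[
a(y)=\frac{\sqrt{24}}{\pi}\,\frac{\cos(3\pi y/2)}{1-9y^2},\qquad \omega=a^2 .
\]
Then $\widehat a(\xi)=\sqrt{8/3}\,\cos(2\pi\xi/3)$ for $|\xi|\le\frac34$, and $\widehat a$ vanishes elsewhere. As $\widehat a\ge0$ we have $\omega\le\omega(0)=24/\pi^2$. Plancherel's theorem gives
\begin{equation}\label{eq:omega}
\frac12\int\omega=1,\qquad \frac12\int y^2\omega(y)\,dy=\frac19,\qquad \frac12\int(a')^2=\frac{3\pi^2}4-\frac92<2.903 .
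\end{equation}
Define
\[
w_l(y)=\sum_{k\ \mathrm{even}}(y-k)^l\omega(y-k)\quad(l=0,1,2),\qquad w_3(y)=\sum_{k\ \mathrm{even}}a'(y-k)^2 .
\]
The four functions being periodised are $O((1+|y|)^{-2})$, and their Fourier transforms vanish for $|\xi|\ge\frac32$. Hence each $w_l$ is a trigonometric polynomial $\sum_{|j|\le2}c_je^{\pi ijy}$. The polynomials $w_0,w_2,w_3$ are nonnegative, so their coefficients are bounded by their constant terms, which are the three numbers in \eqref{eq:omega}. By the Cauchy--Schwarz inequality the coefficients of $w_1$ are at most $\frac13$ in modulus.

Writing $S-k=(S-Y)+(Y-k)$, we have
\begin{multline*}
\sum_{k\ \mathrm{even}}\omega(Y-k)f_k=w_0(Y)\big((S-Y)^2+2b(S-Y)\sin2\theta-V(\theta/\pi)\big)\\
+2w_1(Y)\big(S-Y+b\sin2\theta\big)+w_2(Y).
\end{multline*}
Theorem \ref{thm:2}, applied to suitable multiples of the $w_l$, shows that for large $T$
\begin{equation}\label{eq:main}
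\begin{split}
\av{\sum_k\omega(Y-k)f_k}&\le0.46+0.003\,b-\frac{13}{21}+0.001+\frac{0.002(1+b)}3+\frac{1.001}9\\
&<-0.0428 .
\end{split}
\end{equation}
Since $\omega'=2aa'$, it also gives
\begin{equation}\label{eq:variation}
\av{\sum_k|\omega'(Y-k)\,\dot Y|}\le2\av{w_0(Y)\dot Y^2}^{1/2}\av{w_3(Y)}^{1/2}\le2.002\,\alpha\sqrt{2.903}<0.0122 .
\end{equation}

Let $\Psi(t)=\Phi(t/T)L/(2\theta'(t))$. Then $\Psi\,dx=\frac L{2\pi}\Phi(t/T)\,dt$, while $\Psi=(1+o(1))\Phi(t/T)$ and $\Psi'\ll1/T$. Apply Lemma \ref{lem:count} with $v=\omega(Y-k)\Psi$ and sum over even $k$. A block is counted for at most one $k$, and then it obeys Rosser's rule. If $R(T)$ is the number of blocks in $[T,2T]$ that obey the rule, \eqref{eq:main} and \eqref{eq:variation} give
\[
\Big(\frac{24}{\pi^2}+o(1)\Big)R(T)\ \ge\ \big(0.0428-0.0244+o(1)\big)\,\frac{TL}{2\pi}\int\Phi .
\]
We may take $\int\Phi$ as close to $1$ as we please, so $R(T)\ge0.0075\,TL/2\pi$ for large $T$. Since $0.0075>1/140$ and $N(T)\sim TL/2\pi$, summation over dyadic intervals proves the theorem. \qed

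\section{Proof of Theorem \ref{thm:2}}\label{sect:thm2}

By a \emph{polynomial of height at most $Q$} we mean a sum $A(t)=\sum_r c(r)r^{it}$ over positive rationals $r=m/n$, in lowest terms, with $mn\le Q$. The coefficients will always be bounded by a fixed power of $T$. The height of a product is at most the product of the heights.

Replacing each $p^{it}$ by $X_p$, where the $X_p$ are independent and uniform on the unit circle, turns a polynomial into a random variable. The symbols $\E$ and $\|\cdot\|_2$, $\|\cdot\|_4$ refer to this model. In particular $\E A=c(1)$. We put
\[
\varepsilon=2\cdot10^{-5},\qquad S_T(t)=-\frac1\pi\sum_{2\le n\le T}\frac{\Lambda(n)}{\sqrt n\log n}\sin(t\log n).
\]
We need three lemmas, which are proved in Sections \ref{sect:poly} and \ref{sect:twist}. The first replaces the weight by a polynomial.

\begin{lemma}\label{lem:approx}
For large $T$ there are polynomials $\Omega$ and $A_j=\overline{A_{-j}}$, for $j=\pm1,\pm2$, of height at most $T^{0.165}$ and involving only primes $p\le T^\alpha$, with the following properties. We have $|e^{\pi ijY}-A_j|\le\Omega$ for all values of the $X_p$, and so for all real $t$. Further, $\|\Omega\|_2\le\varepsilon$, and the coefficient of $(m/n)^{it}$ in $A_j$ is $O(L/\sqrt{mn})$.
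\end{lemma}

The second evaluates the averages in which only diagonal terms matter.

\begin{lemma}\label{lem:diag}
Assume RH and fix $\nu>0$. Let $A$ be a polynomial.
\begin{enumerate}
\item[(i)] If $A$ has height at most $T^{2-\nu}$, then $\av A=\E A+O(1/T)$.
\item[(ii)] If $A$ has height at most $T^{1-\nu}$, then $\av{Ae^{2ij\theta}}=O(1/T)$ for each fixed integer $j\neq0$.
\item[(iii)] If $A$ has height at most $T^{1-\nu}$, then $\av{A\,S(\cdot-u)}=\E[A\,S_T(\cdot-u)]+O(1/T)$, uniformly for $|u|\le\sqrt T$.
\end{enumerate}
\end{lemma}

The third deals with the moment that mixes $S$ and $\theta$. Here $\gamma_0$ is Euler's constant.

\begin{lemma}\label{lem:twist}
Assume RH. Let $W=\sum c(r)r^{it}$ be a real polynomial of height at most $T^{1/6}$, involving only primes $p\le T^\alpha$, with $c(m/n)\ll L/\sqrt{mn}$ and $\E|W|\ll1$. Then
\[
\big|\av{W S\sin2\theta}\big|\le\frac{3e^{\gamma_0}\alpha}{5\pi}\,\E|W|+o(1).
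\]
\end{lemma}

We begin by splitting $S$ into a sum over primes and a sum over zeros, as in the work of Selberg \cite{sel46} and Goldston \cite{goldston}. For the use of extremal functions to bound $S(t)$, compare Goldston and Gonek \cite{gg}. Let
\[
\lambda=\frac56,\qquad \delta=\frac{\lambda L}{2\pi},\qquad Z_G(t)=\sum_\gamma G(\delta(t-\gamma)),
\]
where $\gamma$ runs over all ordinates and $G$ is one of
\[
h=\tfrac12(\operatorname{sgn}-H),\qquad K(u)=\Big(\frac{\sin\pi u}{\pi u}\Big)^2,\qquad q(u)=\frac{K(u)}{(2+4|u|)^2}.
\]
For $u>0$ the partial fraction expansion of $\pi^2/\sin^2\pi u$ gives
\[
h(u)=K(u)\Big(\tfrac12-u+u^2\sum_{m\ge1}(u+m)^{-2}\Big).
\]
By convexity the sum over $m$ lies between $u^{-1}-\frac12u^{-2}$ and $(u+\frac12)^{-1}$. Hence $0\le h(u)\le K(u)/(2+4u)$. As $h$ is odd, we conclude, using the Cauchy--Schwarz inequality for the first bound, that
\begin{equation}\label{eq:CS}
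Z_h^2\le Z_KZ_q,\qquad |Z_h|\le\tfrac12Z_K,\qquad 0\le Z_q\le\tfrac14Z_K .
\end{equation}
Splitting $u^{-2}(1+2u)^{-2}$ into partial fractions, one also finds
\begin{equation}\label{eq:q}
\widehat q(0)=\frac{\pi\operatorname{Si}(\pi)-2\big(\gamma_0+\log\pi+\operatorname{Ci}(\pi)\big)}{2\pi^2}=0.1128\ldots<0.1129 .
\end{equation}

Extend $S$ to an odd function, and recall that $S(t)\ll\log(2+|t|)$. From \eqref{eq:NS} and an integration by parts,
\begin{equation}\label{eq:ZG}
Z_G(t)=\frac{\widehat G(0)}\lambda+\int S(t-u/\delta)\,dG(u)+o(1),
\end{equation}
uniformly for $t\in[T,2T]$ not an ordinate. Here $dh$ is the unit mass at $0$ minus $J(u)\,du$.

Both $J$ and $K'$ are entire, and are $O(e^{2\pi|\Im u|}/(1+|u|^2))$. When $S(t-u/\delta)$ is integrated against either of them, we may replace $S$ by $S_T$ with an error $o(1)$. This is Selberg's convolution formula, see \cite[Lemma 5]{tsang}. Indeed, move the corresponding integral of $\log\zeta(s)$ to $\Re s=2$ and integrate the Dirichlet series term by term. Only $n\le T^\lambda$ survive. On RH the sole obstruction is the cut $[\frac12,1]$, which contributes $O(e^{\pi\delta}/T^2)=o(1)$. It follows that
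\begin{equation}\label{eq:split}
S-Y=P+Z_h+o(1),\qquad Z_K=D+o(1),
\end{equation}
where $D=D_K$ and
\begin{align*}
P&=-Y-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n\log n}\,\widehat J\Big(\frac{\log n}{\lambda L}\Big)\sin(t\log n),\\
D_G&=\frac1\lambda\bigg(\widehat G(0)-\frac2L\sum_{n\le T}\frac{\Lambda(n)}{\sqrt n}\,\widehat G\Big(\frac{\log n}{\lambda L}\Big)\cos(t\log n)\bigg)\qquad(G=K,q).
\end{align*}
The polynomials $P$ and $D$ have height at most $T^\lambda$. The function $q$ is not band-limited, but $q'(u)\ll(1+|u|)^{-4}$. So \eqref{eq:ZG} and Lemma \ref{lem:diag} give
\begin{equation}\label{eq:Zq}
\av{AZ_q}=\E[AD_q]+o(1)
\end{equation}
whenever $A$ has height at most $T^{1-\nu}$ and both $\av{|A|}$ and $\E|A|$ are bounded.

Now define
\[
F_0=2P(S-Y)-P^2+DZ_q,\qquad F_0^*=2P(S_T-Y)-P^2+DD_q .
\]
Every term of $F_0$ is at most linear in the zeros, which makes it accessible to Lemma \ref{lem:diag}. By \eqref{eq:CS} and \eqref{eq:split},
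\begin{equation}\label{eq:pointwise}
(S-Y)^2\le F_0,\qquad |S-Y|\le|P|+\tfrac12|D|,\qquad |F_0|\le2P^2+\tfrac12D^2,
\end{equation}
each up to an error $o(1+|P|+|D|)$. These errors contribute $o(1)$ to all the averages below.

Next we record the bounds
\begin{equation}\label{eq:L4}
\|P\|_4,\ \|S_T-Y\|_4,\ \|D_q\|_4\le1,\qquad \|D\|_4,\ \|\dot Y/\alpha\|_4\le2,
\end{equation}
valid for large $T$. To check them, group the terms $n=p^m$ according to $m$. The even moments of each group are at most those of a Gaussian of the same variance, so its $L^4$ norm is at most $3^{1/4}$ times its $L^2$ norm. In $P$ and $S_T-Y$ the primes have variance at most $(\log280)/2\pi^2+o(1)$ and so contribute less than $0.71$, while the groups with $m\ge2$ contribute less than $0.21$ in total. In $D$, $D_q$ and $\dot Y/\alpha$ the primes have variance at most $\frac13$, $\widehat q(0)^2/\lambda^2$ and $1$ respectively, up to $o(1)$, and higher prime powers contribute $o(1)$.

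We can now show that the nonconstant harmonics of $w$ matter very little. We claim that for $j=\pm1,\pm2$,
\begin{equation}\label{eq:decouple}
\big|\av{e^{\pi ijY}F}\big|\le9\varepsilon+o(1)\qquad\text{if $F$ is $F_0$, $S-Y$, $(\dot Y/\alpha)^2$ or $\kappa(\theta/\pi)$.}
\end{equation}

First let $U$ and $U'$ each be a constant plus a sum $\sum_pu_p(X_p)$ of mean zero terms, with bounded $L^2$ norms. Then
\begin{equation}\label{eq:vanish}
\E\big[e^{\pi ijY}UU'\big]=o(1).
\end{equation}
To see this, take the three classes of primes $p\le T^\alpha$ with $p\equiv1,2,3\pmod5$. Split $U$ and $U'$ into the parts coming from these classes and a remainder. Each of the sixteen resulting products has bounded $L^1$ norm and is independent of one of the three classes. That class supplies the factor
\[
\prod_p\E\,e^{-ij\Im X_p/\sqrt p}=\prod_p\Big(1-\frac{j^2}{4p}+O(p^{-2})\Big)=o(1).
\]

Take $F=F_0$ in \eqref{eq:decouple}. Since $0.165+2\lambda<2$, Lemmas \ref{lem:approx} and \ref{lem:diag}(i), with \eqref{eq:pointwise} and \eqref{eq:L4}, give
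\[
\big|\av{(e^{\pi ijY}-A_j)F_0}\big|\le\E\big[\Omega\,(2P^2+\tfrac12D^2)\big]+o(1)\le4\varepsilon+o(1).
\]
Since $0.165+\lambda<1$, Lemma \ref{lem:diag} and \eqref{eq:Zq} give $\av{A_jF_0}=\E[A_jF_0^*]+o(1)$. Finally, by \eqref{eq:vanish} and \eqref{eq:L4},
\[
\big|\E[A_jF_0^*]\big|\le\|\Omega\|_2\|F_0^*\|_2+o(1)\le5\varepsilon+o(1).
\]
This proves \eqref{eq:decouple} for $F_0$. The same three steps give the bounds $3\varepsilon+o(1)$ for $S-Y$ and $4\varepsilon+o(1)$ for $(\dot Y/\alpha)^2$.

For $\kappa(\theta/\pi)$, replacing $e^{\pi ijY}$ by $A_j$ costs at most $2\varepsilon+o(1)$. Approximating $\kappa$ uniformly by trigonometric polynomials and using Lemma \ref{lem:diag}(ii), we get $\av{A_j\kappa(\theta/\pi)}=\E A_j\int_0^1\kappa+o(1)$. As $|\E A_j|\le\varepsilon+o(1)$, the claim \eqref{eq:decouple} follows.

Summing over the four values of $j$, we have for each of these $F$
\begin{equation}\label{eq:weighted}
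\big|\av{w(Y)F}-c_0\av F\big|\le36\varepsilon+o(1)=0.00072+o(1).
\end{equation}
In the three cases of \eqref{eq:a}, Lemma \ref{lem:diag} gives $\av F=\mu_F+o(1)$. This proves \eqref{eq:a}.

For \eqref{eq:b} we must bound $\av{F_0}=\E F_0^*+o(1)$. We have $\widehat K(\xi)=\max(1-|\xi|,0)$ and $|\widehat q|\le\widehat q(0)$. The prime number theorem therefore gives, as in Montgomery's work on pair correlation \cite{mont},
\begin{equation}\label{eq:DD}
\E[DD_q]=\frac{\widehat q(0)}{\lambda^2}+2\int_0^1\xi(1-\xi)\,\widehat q(\xi)\,d\xi+o(1)\le0.1129\Big(\frac{36}{25}+\frac13\Big)<0.20021 .
\end{equation}
In $\E[2P(S_T-Y)-P^2]$ the primes $p\le T^\alpha$ make a nonpositive contribution. Higher prime powers contribute at most $(2\pi^2)^{-1}\sum_p\sum_{m\ge2}m^{-2}p^{-m}$, and the double sum is less than $0.15$. The remaining primes contribute
\[
\frac1{2\pi^2}\int_{\alpha/\lambda}^1\big(1-(1-\widehat J(\xi))^2\big)\frac{d\xi}\xi+o(1).
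\]
By Theorem \ref{thm:vaaler}, $\widehat J(1-\xi)=1-\widehat J(\xi)$. Also $(1-z)^2/\xi+z^2/(1-\xi)\ge1$ for all real $z$. Pairing $\xi$ with $1-\xi$, we get $\int_{\alpha/\lambda}^1(1-\widehat J)^2\,d\xi/\xi\ge\frac12-\frac\alpha\lambda$. Thus, for large $T$,
\begin{equation}\label{eq:PP}
\E[2P(S_T-Y)-P^2]\le\frac1{2\pi^2}\Big(\log\frac{700}3-\frac12+\frac3{700}+0.15\Big)+o(1)<0.25872 .
\end{equation}
So $\av{F_0}<0.459$. Since $w\ge0$, the estimate \eqref{eq:b} now follows from \eqref{eq:pointwise} and \eqref{eq:weighted}.

For \eqref{eq:c} put $W=1+\sum_{j\ne0}c_jA_j$. Then $|w(Y)-W|\le4\Omega$. By \eqref{eq:pointwise} and \eqref{eq:L4}, replacing $w(Y)$ by $W$ in \eqref{eq:c} costs at most $8\varepsilon+o(1)$. Lemma \ref{lem:diag}(ii) gives $\av{WY\sin2\theta}=o(1)$. Moreover $\E|W|\le\E w(Y)+4\varepsilon=1+4\varepsilon+o(1)$. By Lemma \ref{lem:twist} the left side of \eqref{eq:c} is at most
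\[
\frac{3e^{\gamma_0}}{1400\pi}(1+4\varepsilon)+8\varepsilon+o(1)<0.0015 .
\]
This completes the proof. \qed

\section{Proof of Lemma \ref{lem:count}}\label{sect:count}

If $g_n$ is not an ordinate, put $m_n=S(g_n)-k$. If it is an ordinate, then $S(g_n-)-k$ and $S(g_n+)-k$ are distinct integers, and we let $m_n$ be an odd integer in the closed interval between them. In both cases $g_n$ is good exactly when $m_n$ is even.

By \eqref{eq:NS}, the function
\[
\tau=S-k-\psi(x)=N(t)-\lfloor x\rfloor-k-\tfrac32
\]
takes values in $\frac12+\mathbb Z$ and is nondecreasing on each interval $I_n=\{n<x<n+1\}$. On $I_n$ we have
\begin{equation}\label{eq:tau}
m_n-\tfrac12\le\tau\le m_{n+1}+\tfrac12 .
\end{equation}
In particular $m_{n+1}\ge m_n-1$. Put $\rho(x)=\psi(x)+b\sin2\pi x$. This function is odd, periodic and of mean zero, and \eqref{eq:fk} becomes
\[
f_k=\tau^2+2\tau\rho-\tfrac14 .
\]

Call $I_n$ \emph{central} if $m_n\le0\le m_{n+1}$, and \emph{far} if $m_n\ge2$ or $m_{n+1}\le-2$. We shall show that
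\begin{align}
\int_{I_n}\max(-f_k,0)\,dx&\le1\quad\text{for every $n$},\label{eq:cell1}\\
\int_{I_n}f_k\,dx&\ge0\quad\text{if $I_n$ is not central},\label{eq:cell2}\\
\int_{I_n}f_k\,dx&\ge2\quad\text{if $I_n$ is far}.\label{eq:cell3}
\end{align}

On $(0,\frac12)$ the function $\rho$ is positive and concave. Its maximum is less than $1.17$, and $\rho<1$ outside $(0.1,0.35)$. Minimising over half-integers $\tau$ gives $f_k\ge-|\rho|-2\max(|\rho|-1,0)$. The integral in \eqref{eq:cell1} is therefore at most $\frac14+\frac47+4(0.25)(0.17)<1$.

If $I_n$ is not central, then $m_n\ge1$ or $m_{n+1}\le-1$. The two cases are exchanged by $(x,\tau)\mapsto(-x,-\tau)$, so suppose $m_n\ge1$. Then $\tau\ge\frac12$ on $I_n$, and
\begin{equation}\label{eq:layers}
f_k=\rho+2\sum_{l\ge1}(l+\rho)\,\mathbf 1_{\tau>l}.
\end{equation}
The terms with $l\ge2$ are nonnegative. The set on which $\tau>1$ is an interval $(n+1-u,n+1)$ with $0\le u\le1$, and the integral of $1+\rho$ over it is $\frac12(u+u^2)-\frac27\sin^2\pi u$. So \eqref{eq:cell2} follows from
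\begin{equation}\label{eq:sine}
\sin^2\pi u\le\tfrac74(u+u^2)\qquad(0\le u\le1).
\end{equation}
For $u\le\frac16$ this follows from $\sin^2\pi u\le\pi^2u^2$. For $\frac16\le u\le\frac14$ it follows from $\sin^2\pi u\le2u$, which holds by convexity. On $[\frac14,\frac34]$ concavity gives $\sin^2\pi u\le\frac34+\frac{\sqrt3\pi}2(u-\frac13)$, and the difference between the right side of \eqref{eq:sine} and this linear function is a quadratic with negative discriminant. For $u\ge\frac34$ the inequality is trivial.

If $m_n\ge2$ then $u=1$, and the term $l=1$ in \eqref{eq:layers} has integral $2$. This proves \eqref{eq:cell3}.

Let $v_n$ be the minimum of $v$ on the closure of $I_n$. On $I_n$ the difference $v-v_n$ lies between $0$ and the variation of $v$ there. Hence \eqref{eq:cell1}--\eqref{eq:cell3} give
\begin{equation}\label{eq:frozen}
\int vf_k\,dx\ \ge\ -\sum_{I_n\ \mathrm{central}}v_n+\sum_{I_n\ \mathrm{far}}v_n-\int|v'|\,dt .
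\end{equation}

It remains to compare the two sums. Fix $y>0$ and a connected component of $\{v>y\}$. Suppose that it contains the closures of $C$ central intervals, of $C'$ far intervals, and of $C''$ Gram blocks with $S=k$ at both ends. We claim that
\begin{equation}\label{eq:comb}
C-C'\le C''+2 .
\end{equation}
Let $I_n$ and $I_{n'}$ be successive central intervals. Then $m_{n+1}\ge0\ge m_{n'}$, and the sequence $m_j$ falls by at most $1$ at each step. So $m_j=0$ for some $j$ with $n<j\le n'$. The component thus contains at least $C-1$ Gram points with $m_j=0$.

Let $j<j'$ be successive indices of this kind. If $m_i$ is odd for all $j<i<j'$, then $(g_j,g_{j'}]$ is a Gram block with $S=k$ at both ends. Otherwise $|m_i|\ge2$ for some such $i$, and one of $I_{i-1}$ and $I_i$ is a far interval lying between $g_j$ and $g_{j'}$. There are at least $C-2$ pairs $(j,j')$, which proves \eqref{eq:comb}.

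Sum \eqref{eq:comb} over the components and integrate over $y>0$. By the coarea formula the number of components has integral $\frac12\int|v'|\,dt$. We obtain
\[
\sum_{I_n\ \mathrm{central}}v_n-\sum_{I_n\ \mathrm{far}}v_n\le\sum v(g_m)+\int|v'|\,dt,
\]
where the last sum is the one in the lemma. Together with \eqref{eq:frozen} this proves the lemma. \qed

\section{Proof of Lemmas \ref{lem:approx} and \ref{lem:diag}}\label{sect:poly}

For Lemma \ref{lem:approx} we divide the primes into ranges and truncate the exponential series separately in each, a device taken from Harper \cite{harper} and from Radziwi{\l}{\l} and Soundararajan \cite{rs}. For $l\ge1$ put
\[
y_l=T^{\alpha\exp(2-2^l)},\qquad d_l=18\cdot2^l .
\]
Let $Y_l$ be the part of $Y$ with $y_{l+1}<p\le y_l$, and let $\sigma_l$ be the sum of $1/p$ over this range. Only finitely many ranges contain a prime. By Mertens' theorem $\sigma_l\le2^l+O(1)$ uniformly in $l$, and $\sigma_l\to2^l$ for each fixed $l$. So $\sigma_l\le1.005\cdot2^l$ for all $l$ once $T$ is large. Define
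\[
A_j=\prod_l\sum_{0\le d<d_l}\frac{(\pi ijY_l)^d}{d!},\qquad \Omega_l=\frac{(2\pi Y_l)^{d_l}}{d_l!},\qquad \Omega=\prod_l(1+\Omega_l)-1 .
\]
By Taylor's theorem the $l$th factor of $A_j$ differs from the unimodular number $e^{\pi ijY_l}$ by at most $\Omega_l$. Hence $|e^{\pi ijY}-A_j|\le\Omega$. The heights are at most
\[
\prod_ly_l^{d_l}\le T^{\alpha(36+72e^{-2}+144e^{-6}+\cdots)}\le T^{46.2\alpha}=T^{0.165}.
\]

The variable $2\pi Y_l$ has variance $2\sigma_l$, and its even moments are at most the Gaussian ones. Writing $d=d_l$, Stirling's formula gives
\[
\E\,\Omega_l^2\le\binom{2d}d\frac{\sigma_l^d}{d!}\le\frac1{4d}\Big(\frac{4e\sigma_l}d\Big)^d\le\frac{0.61^d}{4d}.
\]
Thus $\|\Omega_1\|_2<1.2\cdot10^{-5}$ and $\sum_{l\ge2}\|\Omega_l\|_2<10^{-8}$. By independence and the triangle inequality, $\|\Omega\|_2\le\prod_l(1+\|\Omega_l\|_2)-1\le\varepsilon$.

Finally, $\pi ijY=\frac j2\sum_p(X_p^{-1}-X_p)/\sqrt p$ and $|j|\le2$. So the coefficients of $A_j$ are bounded in modulus by those of
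\[
\prod_{p\le T^\alpha}\exp\big((X_p+X_p^{-1})/\sqrt p\big).
\]
The coefficient of $X_p^{\pm d}$ in the factor at $p$ is at most $p^{-d/2}e^{1/p}$. Since $\prod_{p\le T^\alpha}e^{1/p}\ll L$, Lemma \ref{lem:approx} follows. \qed

\medskip

For Lemma \ref{lem:diag} it suffices to treat a single term $r^{it}$, with $r=m/n$, with an error $O(T^{-B})$ for every fixed $B$. If $r\ne1$ and $mn\le T^{2-\nu}$, then $|\log r|\gg(mn)^{-1/2}\ge T^{\nu/2-1}$, and repeated integration by parts gives (i). In (ii) the phase $2j\theta(t)+t\log r$ has derivative of size $\gg L$, and its $d$th derivative is $O(T^{1-d})$ for $d\ge2$. The same method applies.

For (iii) extend $\Phi$ to the complex plane by $\Phi(x+iy)=\sum_{d\le M}\Phi^{(d)}(x)(iy)^d/d!$, with $M$ large in terms of $B$. The $\bar\partial$-derivative of this extension is $O(|y|^M)$. Apply Green's formula to
\[
\log\zeta(s-iu)\;r^{s-1/2}\;\Phi\Big(\frac{s-1/2}{iT}\Big)
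\]
on the rectangle $\frac12\le\Re s\le2$, $T\le\Im s\le2T$. On RH the logarithm is holomorphic in the interior, with integrable singularities on the left side. It satisfies the standard bound
\begin{equation}\label{eq:horizontal}
\int_{1/2}^2|\log\zeta(\sigma+it)|\,d\sigma\ll\log t .
\end{equation}
So we may move the integral to $\Re s=2$ with an error $O(T^{-B})$, and there insert the series $\log\zeta(s)=\sum_{l\ge2}\Lambda(l)l^{-s}/\log l$.

For $l\ne r$ we have $|\log(r/l)|\ge1/(2m)\ge\frac12T^{\nu-1}$, so these terms are negligible, as in (i). The term $l=r$, if there is one, is evaluated using $\int\Phi^{(d)}=0$ for $d\ge1$. The result is
\[
\av{r^{it}\log\zeta(\tfrac12+it-iu)}=\frac{\Lambda(r)}{\log r}\,r^{-1/2+iu}+O(T^{-B}),
\]
where the main term is absent unless $r$ is an integer at least $2$. Subtracting the complex conjugate of the same formula for $1/r$ gives (iii). \qed

\section{Proof of Lemma \ref{lem:twist}}\label{sect:twist}

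The method is that used for sums over zeros by Conrey, Ghosh and Gonek \cite{cgg}, with an average over moduli in place of the generalised Riemann Hypothesis, as in Bui and Heath-Brown \cite{bhb}. The related unweighted sums of powers of $e^{2i\theta(\gamma)}$ were estimated by Arias de Reyna \cite{adr}.

We first record a standard consequence of Theorem \ref{thm:vaughan}. For every fixed $B$,
\begin{equation}\label{eq:BV}
\sum_{m\le X^{1/4}}\ \max_{(n,m)=1}\ \max_{y\le X}\Big|\sum_{l\le y}\Lambda(l)\,e\Big(\frac{ln}m\Big)-\frac{\mu(m)}{\phi(m)}\,y\Big|\ll\frac X{(\log X)^B}.
\end{equation}
To prove it, expand $e(ln/m)$ in Dirichlet characters modulo $m$. The Gauss sum of the principal character is $\mu(m)$, and that of a character of conductor $d$ has modulus at most $\sqrt d$. We pass to primitive characters and use $\sum_{m\le X,\,d\mid m}1/\phi(m)\ll(\log X)/\phi(d)$. The left side of \eqref{eq:BV} is then
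\[
\ll X^{1/2}+\log X\sum_{d\le X^{1/4}}\frac{\sqrt d}{\phi(d)}\sum_{\eta\bmod d}\max_{y\le X}\Big|\sum_{l\le y}\Lambda(l)\eta(l)-\mathbf 1_{d=1}\,y\Big| .
\]
The Siegel--Walfisz theorem deals with $d\le(\log X)^{2B+10}$. By Theorem \ref{thm:vaughan}, each remaining range $Q<d\le2Q$ contributes $\ll(XQ^{-1/2}+X^{5/6}Q^{1/2}+X^{1/2}Q^{3/2})(\log X)^5$. Summing over dyadic $Q$ gives \eqref{eq:BV}.

With $s=\frac12+it$ we have
\begin{equation}\label{eq:Ssin}
S(t)\sin2\theta(t)=-\frac1{2\pi}\Re\Big(\log\zeta(s)\,\big(\chi(1-s)-\chi(s)\big)\Big).
\end{equation}
We multiply by $W=\sum c(r)r^{s-1/2}$ and integrate over $T\le t\le T'$, where $T'\le2T$. Integrating the result against $-d\Phi(T'/T)$ will restore the smooth weight. Note that $T^{-1/6}\le r\le T^{1/6}$.

For the term containing $\chi(s)$ we move the path to $\Re s=2$. Since $\chi(s)r^{s-1/2}\ll(r/T)^{\Re s-1/2}$, the bound \eqref{eq:horizontal} shows that this term is $\ll L\sum|c(r)|=o(T)$.

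For the term containing $\chi(1-s)$ we move the path to $\Re s=1+1/L$. The horizontal sides contribute $O(\sqrt{rT}\,L)$ for each $r$. We then expand $\log\zeta(s)$ and apply Theorem \ref{thm:gonek} with $y=l/r$. This gives
\begin{equation}\label{eq:stationary}
\int_T^{T'}\log\zeta(s)\,\chi(1-s)\,r^{it}\,dt=\frac{2\pi}{\sqrt r}\sum_{T<2\pi l/r\le T'}\frac{\Lambda(l)}{\log l}\,e\Big(-\frac{ln}m\Big)+O(\sqrt{rT}\,L).
\end{equation}
As $\sum|c(r)|\sqrt r\ll T^{1/6}L$, the error terms add up to $o(T)$.

Fix $n$ and a dyadic range $M\le m<2M$, and put $X=MT/n$. Then $X\ge T^{5/6}$, so $m\le T^{1/6}\le X^{1/4}$, and $l\le X$ in \eqref{eq:stationary}. Also $c(r)/\sqrt r\ll L/M$. By \eqref{eq:BV} and partial summation, replacing the sums over $l$ by their main terms costs $O(TL^{1-B}/n)$. Summed over $n$ and $M$ this is $O(TL^{3-B})$, which is $o(T)$ for $B=4$. Therefore
\begin{equation}\label{eq:mainterm}
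\av{W\log\zeta(s)\,\chi(1-s)}=\av{\sum_{r=m/n}c(r)\sqrt r\;\frac{\mu(m)}{\phi(m)}\;\frac1{\log(rt/2\pi)}}+o(1).
\end{equation}

Without the logarithm, the arithmetic sum here is an expectation. Let
\[
U_p=\frac{1-X_p^{-1}/\sqrt p}{1-X_p/\sqrt p},\qquad U=\prod_{p\le T^\alpha}U_p,
\]
so that $|U|=1$. Expanding the geometric series, we find that $(1-1/p)^{-1}\E[X_p^dU_p]$ equals $p^{d/2}$ for $d\le0$, equals $-\sqrt p/(p-1)$ for $d=1$, and vanishes for $d\ge2$. These are the values of $\sqrt r\,\mu(m)/\phi(m)$ at $r=p^d$. Hence
\[
\sum_rc(r)\sqrt r\;\frac{\mu(m)}{\phi(m)}=\prod_{p\le T^\alpha}\Big(1-\frac1p\Big)^{-1}\E[WU].
\]
Multiplying each $c(r)$ by $r^{iu}$ only rotates the $X_p$, and so leaves $\E|W|$ unchanged. By Mertens' theorem we get, uniformly for real $u$,
\begin{equation}\label{eq:mertens}
\Big|\sum_rc(r)\,r^{1/2+iu}\,\frac{\mu(m)}{\phi(m)}\Big|\le(e^{\gamma_0}+o(1))\,\alpha L\;\E|W| .
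\end{equation}

To restore the logarithm, fix $t\in[T,2T]$ and put $L_0=\log(t/2\pi)-L/6=(\frac56+o(1))L$. For the $r$ that occur,
\[
\frac1{\log(rt/2\pi)}=\frac1{L_0+|\log r+L/6|}.
\]
By P\'olya's criterion, $\xi\mapsto1/(L_0+|\xi|)$ is the Fourier transform of a positive measure of mass $1/L_0$. So $1/\log(rt/2\pi)$ is the integral of $r^{iu}$ against a complex measure of total variation $1/L_0$ that does not depend on $r$. By \eqref{eq:mertens}, the modulus of \eqref{eq:mainterm} is at most $\frac65e^{\gamma_0}\alpha\,\E|W|+o(1)$. In view of \eqref{eq:Ssin}, this proves the lemma. \qed

\section{Comparison with expected values and with an extremal pattern}\label{sect:comparison}

Nothing in this section is used in the proofs. Goldston's calculation of the mean square of $S(t)$ \cite{goldston}, combined with the pair correlation conjecture \cite{mont}, suggests that the left side of \eqref{eq:b} is close to
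\[
\frac1{2\pi^2}\Big(\log280+1+\sum_p\sum_{m\ge2}\frac1{m^2p^m}\Big)=0.343\ldots.
\]
Most of the gap between this value and $0.46$ comes from our bound for the sum over zeros $Z_h$. We have not tried to optimise the constant $1/140$.

Even the expected value would not let us dispense with \eqref{eq:c}. Suppose that over a long stretch $S(g_n)=k+1$, and that the single zero in each Gram interval lies just before its right endpoint. All these Gram points are bad, so no Gram block lies in the stretch. In the limit $S-k=1-\{x\}$, which has mean square $\frac13$. This is smaller than $0.343+\frac19$, the expected mean square of $S-k$ under our weights, so an upper bound for that mean square cannot exclude the pattern. However, $(S-k)\sin2\theta$ has mean $1/2\pi$ on the stretch, far above the bound in \eqref{eq:c}. The mean of $f_k$ there is exactly $\frac13+\frac b\pi-\frac{13}{21}=0$, which also shows that \eqref{eq:cell2} is sharp.

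\end{document}
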